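\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title[Permanent Chaotic Itinerancy]{Proof of Permanent Chaotic Itinerancy in Globally Coupled Logistic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Kaneko's system of globally coupled logistic maps (GCM) exhibits chaotic itinerancy that never ends. For every sufficiently large number of maps, this happens on open sets of parameters and for a set of initial conditions of positive Lebesgue measure. These parameter sets accumulate, at zero coupling, on every Misiurewicz parameter of the logistic map. Three groups of elements synchronize pairwise in turn, so the trajectory wanders among three periodic orbits that were attractors before a bifurcation. We show that the sequence of visits is stationary, bound its dependence on the past, and find the limit law of the residence times. The proof does not rely on numerical computation.
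\end{abstract}

\maketitle

\section{Introduction}

A trajectory is said to display chaotic itinerancy if it lingers near an ordered state, leaves it, moves irregularly for a while, and settles near an ordered state again, with no discernible rule for which state comes next \cite{KT}. The ordered states are known as \emph{attractor ruins}. The standard example is the system of globally coupled logistic maps \cite{Kaneko}, where the ruins are patterns of partial synchronization. The evidence for chaotic itinerancy in this system comes from simulations. We give a proof that it occurs.

\subsection{State of the art}

Mierski and Pilarczyk \cite{MP} turned the description above into an algorithm. They locate the ruins as dense parts of a trajectory and require the transitions to take between $10\%$ and $90\%$ of the time. They then test the residence times for stationarity and autocorrelation, and the order of visits for randomness. For three coupled maps, this gives evidence of chaotic itinerancy in a band of parameters, based on $20000$ iterates per parameter.

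Jaworek and Pilarczyk \cite{JP} later replaced the single trajectory with a Markov chain sampled on a grid. Their method is also numerical, and they point out the lack of rigorous criteria. Wada and Namiki \cite{WN} measured the strength of ruins numerically using optimal transport. Earlier, Komuro \cite{Komuro} had studied the mechanism of itinerancy through the symmetry of the model. A finite simulation cannot show that the wandering goes on forever, and the GCM is known to have very long transients \cite{MM}.

The mathematical results that we know concern other systems, such as models with noise \cite{Namikawa,BMGM} or coupled expanding maps \cite{SB}. Noise or uniform expansion removes the main difficulty of the logistic model, which is that every element folds its interval.

\subsection{Our contribution}

We prove exact counterparts of the properties tested in \cite{MP}, for the unmodified deterministic GCM and over infinite time (Theorem~\ref{thm:main}). The ruins are periodic cluster states that have lost stability. The visits to them form a stationary process. Given any finite history, the next ruin is almost uniformly distributed and the next residence time has almost a fixed law. All this holds at each parameter in an open set. The price is that the number of maps must be large and the coupling weak.

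The idea is to use the folding to create expansion. When three clusters pass the critical point together, their relative position, viewed as a complex number $w$, is sent to $\bar w^2+\lambda w$. On the level of angles, this is a covering of the circle whose three fixed points are states in which two clusters coincide. These fixed points are neutral at $\lambda=1/2$. We show that the remaining elements can keep both $|w|$ and the centre of the three clusters under control, provided that they form clusters of suitable sizes.

Several ingredients have precedents. Equally populated clusters on a common cycle appear in \cite{SK}, and planar maps with the symmetry of a triangle in \cite{CG}. Kuznetsov \cite{Kuz} combined angle doubling with amplitude saturation to design hyperbolic attractors. Building prescribed dynamics from rescaled quadratic returns is in the spirit of Turaev \cite{Turaev}. The escape from a ruin is the type~III intermittency of Pomeau and Manneville \cite{PM}, and our residence time law has the form familiar from that setting. Negative transverse exponents were used to obtain basins of positive measure in \cite{AYYK}.

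\subsection{Overview of the paper}

In Section~\ref{sec:gcm}, we recall the model and state the theorem. In Section~\ref{sec:planar}, we introduce a planar map with the desired dynamics. In Sections~\ref{sec:back} and~\ref{sec:return}, we show that an iterate of the GCM imitates this map. We find the ruins in Section~\ref{sec:ruins} and analyze the visits in Section~\ref{sec:ci}. In Section~\ref{sec:basin}, we obtain a set of initial conditions of positive measure. In Section~\ref{sec:param}, we locate the parameters and complete the proof.

\section{Globally coupled logistic maps}
\label{sec:gcm}

Let $f_a(x)=1-ax^2$ with $0<a\le2$, and let $0<\varepsilon<1$. The GCM is the map $F\colon\R^N\to\R^N$ given by
\begin{equation}\label{eq:gcm}
x_{t+1}(i)=(1-\varepsilon)f_a(x_t(i))+\frac{\varepsilon}{N}\sum_{j=1}^N f_a(x_t(j)).
\end{equation}
We call $a_0$ a \emph{Misiurewicz parameter} if $0$ is preperiodic but not periodic under $f_{a_0}$. Examples are $a_0=2$ and the band merging value $a_0\approx1.5437$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

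\begin{theorem}\label{thm:main}
There exists $N_0$ with the following property. Let $N\ge N_0$ and let $a_0$ be a Misiurewicz parameter. Every neighbourhood of $(a_0,0)$ contains a connected open set $\Omega$ of parameters $(a,\varepsilon)$, with $a<2$ and $\varepsilon>0$, for which there are an integer $P$, an analytic function $\delta\colon\Omega\to\R$ taking both signs, and disjoint groups $G_0,G_1,G_2$ of equally many elements, such that the following holds in $\Omega$.
\begin{enumerate}
\item[(i)] There are periodic orbits $\cA_0,\cA_1,\cA_2$. On $\cA_j$, the group $G_j$ forms one cluster and the other two groups together form another. These orbits are asymptotically stable if $\delta<0$ and unstable if $\delta>0$.
\end{enumerate}
If $\delta>0$, there are also a set $\mathcal B\subset\R^N$ of positive Lebesgue measure, an angular coordinate $\phi$, and radii $r_1>r_2>\cdots$ with
\begin{equation}\label{eq:radii}
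r_n^{-2}\asymp\big((1+\delta)^{2n}-1\big)/\delta,
\end{equation}
such that \textup{(ii)--(iv)} hold for all $x_0\in\mathcal B$ and $\ell\ge1$. Here a \emph{visit} to $\cA_j$ is a maximal run of consecutive integers $n$ with $|\phi(x_{nP})-2\pi j/3|<r_\ell$. Its label is $J=j$, and its residence time $\tau$ is the length of the run.
\begin{enumerate}
\item[(ii)] The sequence $\phi(x_{nP})$ approaches an orbit of a uniformly expanding circle map exponentially fast. Every $\cA_j$ is visited infinitely often. If $n$ is the $k$-th term of a visit to $\cA_j$, then $x_{nP}$ is within $C(r_\ell+2^{-k})+o(1)$ of $\cA_j$, as $n\to\infty$.
\item[(iii)] Every finite word in the sequence of pairs $(J,\tau)$ has a limiting frequency. These frequencies define a stationary ergodic law $\Pr$, the same for all $x_0\in\mathcal B$. Given any finite history $\mathcal H$ of positive probability, the next visit satisfies
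\begin{align}
\big|\Pr(J=j\mid\mathcal H)-\tfrac13\big|&\le Cr_\ell\log(2/r_\ell),\label{eq:label}\\
\Pr(\tau>n\mid J=j,\mathcal H)&=e^{O(r_\ell)}\,r_{\ell+n}/r_\ell.\label{eq:time}
\end{align}
\item[(iv)] Fix $s>0$, put $\ell=\lceil s/\delta\rceil$, and let $\delta\to0^+$. Then for $x\ge0$,
\[
\Pr(\delta\tau>x)\longrightarrow\sqrt{\frac{e^{2s}-1}{e^{2(s+x)}-1}},
\]
and the fraction of time taken by visits tends to $\frac2\pi\arcsin e^{-s}$.
\end{enumerate}
The constants do not depend on $\delta$, $\ell$, $n$ or $\mathcal H$.
\end{theorem}

For example, take $s=\frac12\log2$. Then the ruins are resolved with precision of order $\sqrt\delta$, a visit lasts for a time of order $1/\delta$, and the transitions take half of the time in the limit. For fixed $\ell$, the tail \eqref{eq:time} is a power law $n^{-1/2}$ cut off at $n\approx1/\delta$.

Let us now fix the notation. In the variable $X=-a(1-\varepsilon)x$, every element of \eqref{eq:gcm} obeys $X\mapsto X^2+h$ with the common \emph{field}
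\[
h=c+\frac\eta N\sum_jX(j)^2,\qquad \eta=\frac{\varepsilon}{1-\varepsilon},\qquad c=-\frac{a}{1+\eta}.
\]
Divide the elements into three \emph{active} groups $G_0,G_1,G_2$ of equal size and $M$ \emph{background} groups. The \emph{weight} of a group $G$ is $\eta|G|/N$. The subspace $V$ on which each group is synchronized is invariant. On $V$ the system reads
\begin{equation}\label{eq:cluster}
z_j\mapsto z_j^2+h,\qquad u_i\mapsto u_i^2+h,\qquad h=c+\sum_{j=0}^{M-1}\kappa_jz_j^2+\omega\av{u^2}.
\end{equation}
Here $z_j$ are the background clusters, with weights $\kappa_j$, and $u_0,u_1,u_2$ are the active ones, with weight $\omega/3$ each. The brackets denote the mean over $i=0,1,2$. We allow arbitrary positive real weights in \eqref{eq:cluster} and return to integer group sizes in Section~\ref{sec:param}.

In one step, an infinitesimal splitting of a cluster located at $X$ is multiplied by $2X$. The product of these factors along a piece of trajectory is the \emph{split multiplier} $\Psi_G$ of the group $G$. We write $\Psi_i$ for $\Psi_{G_i}$.

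Let $\zeta=e^{2\pi\mathrm i/3}$. Every real triple can be written uniquely as
\begin{equation}\label{eq:w}
U_i=\av U+2\re(w\zeta^{-i}),\qquad w\in\mathbb C.
\end{equation}
Permutations act on $w$ by the symmetries of a triangle. Squaring \eqref{eq:w} shows that the triple $(U_i^2)$ has the coordinate $2\av Uw+\bar w^2$.

\section{Planar model}
\label{sec:planar}

By a \emph{program} we mean a finite composition $H$ of maps
\[
w_{l+1}=A_lw_l+B_l\bar w_l^2,\qquad l=0,\dots,K-1,
\]
with real $A_l$ and real $B_l\ne0$. Its split multipliers are defined as
\[
\Psi_i^H(w_0)=\prod_l\big(A_l+4B_l\re(w_l\zeta^{-i})\big).
\]
We want a program that is close to the circle map
\[
g_\lambda(\theta)=\arg\big(e^{-2\mathrm i\theta}+\lambda e^{\mathrm i\theta}\big),\qquad \tfrac13\le\lambda\le\tfrac23.
\]
This map has degree $-2$, fixes the points $2\pi j/3$, and satisfies
\begin{equation}\label{eq:gprime}
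-g_\lambda'(\theta)=\frac12+\frac32\cdot\frac{1-\lambda^2}{1+\lambda^2+2\lambda\cos3\theta},\qquad
-g_\lambda'(0)=1+\frac{1-2\lambda}{1+\lambda}.
\end{equation}
In particular, $|g_{1/2}'|>1$ except at the three fixed points, and $|g_{1/2}'(\theta)|=1+\theta^2+O(\theta^4)$.

\begin{lemma}\label{lem:planar}
There are programs $H_\lambda$ that are arbitrarily $C^6$-close to $w\mapsto e^{\mathrm ig_\lambda(\arg w)}$ on the annulus $0.9\le|w|\le1.1$ and satisfy $|\Psi_0^H\Psi_1^H\Psi_2^H|<1/4$ there, uniformly in $\lambda$. One coefficient $A_l$ equals $\lambda$, and the other coefficients do not depend on $\lambda$.
\end{lemma}

\begin{proof}
Let $S(w)=-(1+\gamma^2)w+\gamma\bar w^2$. Then
\[
S^2(w)=w+2\gamma^2(1-|w|^2)w+O(\gamma^3).
\]
Put $\gamma^2=s/(2k)$. As $k\to\infty$, the iterate $S^{2k}$ converges with all derivatives, on compact sets, to the time-$s$ map of $\dot w=(1-|w|^2)w$. This map is
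\[
w\mapsto w\big/\sqrt{|w|^2+(1-|w|^2)e^{-2s}}.
\]
As $s\to\infty$, it converges with all derivatives to $w/|w|$ on compact sets avoiding $0$. Define
\[
H_\lambda=S^{2k}\circ(w\mapsto\lambda w+\bar w^2)\circ S^{2k}.
\]
The middle map sends the unit circle into $1/3\le|w|\le5/3$. The first claim follows by taking $s$ large and then $k$ large.

One step of a program contributes to $\Psi_0^H\Psi_1^H\Psi_2^H$ the factor
\[
A^3-12AB^2|w|^2+16B^3\re w^3.
\]
For the middle step this factor is bounded. For $S$, the logarithm of its modulus is $\gamma^2(3-12|w|^2)+O(\gamma^3)$. The sum of these logarithms over $2k$ steps tends to $\int_0^s(3-12|w|^2)=-9s+O(1)$. This proves the second claim.
\end{proof}

\section{Background clusters}
\label{sec:back}

In this section $\omega=0$, so the active clusters follow the field without affecting it. We construct a stable periodic background in which an active cluster can pass through the critical point and return to a repelling orbit.

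\begin{lemma}\label{lem:back}
Let $M\ge2$ be even. There are an integer $L$ and parameters $c$ and $\kappa_j=\kappa>0$, with $a<2$ and $(a,\varepsilon)$ arbitrarily close to $(2,0)$, such that the following holds with $q=ML$.
\begin{enumerate}
\item[(B1)] The background has a $q$-periodic orbit $z_j(t)=z(t-jL)$ with $z(1)=0$, whose linearization is exponentially stable. Its field $h$ is $L$-periodic.
\item[(B2)] The forced map $u\mapsto u^2+h(t)$ has an $L$-periodic orbit $p$ close to $-1$. It also has an orbit $(m(t))_{t\in\mathbb Z}$ that vanishes exactly at $t=0$, equals $p(t)$ for large $t$, and approaches $p(t)$ as $t\to-\infty$.
\end{enumerate}
For a bounded sequence $e$, put $D_s=\prod_{r=1}^s2m(r)$ and
\[
\cS e=\sum_{s\ge0}\frac{e(s)}{D_s},\qquad
(\cR e)(t)=\kappa\sum_{j}\sum_{s<t}e(s)\prod_{r=s+1}^t2z_j(r).
\]
Let $b(s)=1/\prod_{r=s+1}^{-1}2m(r)$ for $s<0$, and $b(s)=0$ for $s\ge0$. Then $\|\cR\|_\infty\le1/2$, and:
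\begin{enumerate}
\item[(B3)] The matrix with entries $\cS(I-\cR)^{-1}z_{j-k}^2$, where $j,k\in\mathbb Z/M\mathbb Z$, is invertible.
\item[(B4)] The number $\beta=\cS(I-\cR)^{-1}b$ is not zero.
\end{enumerate}
\end{lemma}

These objects have a simple meaning. If a small input $e$ is added to the field, then after the response of the background the field changes by $(I-\cR)^{-1}e$, to first order. The functional $\cS$ converts a change of the field into an equivalent shift of the critical value $m(1)$. Thus (B3) says that the weights control $M$ critical passages independently. Property (B4) says that the background remembers a displacement of the active clusters across a critical passage.

\begin{proof}
Take $\vartheta=\pi/2+2^{-k}\pi/3$ with a large integer $k$, and then let $L\to\infty$. The letter $C$ denotes absolute constants, valid for $L\ge L_0(M,\vartheta)$. The terms $o(\cdot)$ and $O(\cdot)$ may depend on $M$ and $\vartheta$.

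\emph{Step 1: the orbits.} The map $X^2-2$ has the orbit segment
\begin{equation}\label{eq:chain}
-2\cos(2^{1-q}\vartheta),\quad2\cos(2^{2-q}\vartheta),\quad\dots,\quad2\cos\vartheta.
\end{equation}
After $k+1$ further steps this orbit lands on the fixed point $-1$, so it never meets $0$. Use it as a reference for $m(t)$, $t\ge1$. Use \eqref{eq:chain} with $\pi/2$ in place of $\vartheta$ as a reference for $z(2),\dots,z(q+1)$.

Given an $L$-periodic field $h=-2+e$ with $e$ small, we define the orbits by the backward recursion $X(t)=\pm\sqrt{X(t+1)-h(t)}$. The negative branch is a contraction of $[-3/2,0]$. This gives $p$, and it gives $m(t)$ for $t<0$ starting from $m(0)=0$. For $t\ge1$, define $m$ backward from $p$ at the landing time, with the reference signs. Define $z(2),\dots,z(q)$ backward from $z(q+1)=0$ in the same way, and extend $z$ periodically.

All but a bounded number of these steps are uniform contractions. Hence the sequences depend smoothly on $e$ in the supremum norm, with bounds independent of $L$. They are true orbits exactly when $z(2)=h(1)$ and $m(1)=h(0)$.

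Write $\kappa=4^{-q}\hat\kappa$ and $c+2+4M\kappa=4^{-q}\hat c$, with $(\hat c,\hat\kappa)$ in a bounded set. The field is generated by the background if
\[
4^qe(t)=\hat c-\hat\kappa\sum_j\big(4-z_j(t)^2\big).
\]
By the contraction principle, this equation has a solution $e=O(4^{-q})$ that depends continuously on $(\hat c,\hat\kappa)$. For fixed $t\ge0$ we have, as $L\to\infty$,
\begin{equation}\label{eq:deficit}
4-z_j(t)^2\longrightarrow
\begin{cases}2,&j=0,\ t=0,\\4,&j=0,\ t=1,\\0,&\text{otherwise.}\end{cases}
\end{equation}
From \eqref{eq:chain} we get $|D_s|\ge4^s/C$ for $s<q$, and $\sum_{s\ge q}|D_s|^{-1}=O(4^{-q})$. The coefficients of $\cS$ therefore converge in $\ell^1$ to $(1,-4^{-1},-4^{-2},\dots)$. Linearizing the backward recursion gives
\[
m(1)=-2+4^{1-q}\vartheta^2-\sum_{s\ge1}e(s)/D_s+O(16^{-q}),
\]
and the analogous formula holds for $z(2)$. By \eqref{eq:deficit}, the two closing conditions become
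\[
\tfrac23\hat c-4\hat\kappa=\pi^2+o(1),\qquad\tfrac23\hat c-\hat\kappa=4\vartheta^2+o(1).
\]
The errors are continuous and uniformly small. Brouwer's theorem gives a solution with
\[
\hat\kappa\to(4\vartheta^2-\pi^2)/3>0,\qquad\hat c=\tfrac32\pi^2+6\hat\kappa+o(1).
\]
By the choice of $k$, we can make $\hat\kappa$ as small as we wish in terms of $M$. Then $a=2-4^{-q}(\hat c-6M\hat\kappa+o(1))<2$, and $\varepsilon\to0$. This proves (B2) and the existence part of (B1).

\emph{Step 2: stability and (B3).} A product in the definition of $\cR$ vanishes if it has $q$ or more factors. Each factor is at most $4+O(4^{-q})$ in modulus. So the absolute row sums of $\cR$ are at most $CM\hat\kappa\le1/2$.

Consider a solution of the linearized background. After $q$ steps, every cluster has passed through $0$. From then on its deviation is a linear combination of the last $q$ values of the field deviation $\dot h$, and $\dot h=\cR\dot h$. Hence the solution decays exponentially, which completes (B1).

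By \eqref{eq:deficit}, $\cS z_j^2$ tends to $\frac83-1$ for $j=0$ and to $\frac83$ otherwise. The limit matrix has the eigenvalues $-1$ and $\frac83M-1$. The factor $(I-\cR)^{-1}$ changes each entry by at most $CM\hat\kappa$. This proves (B3) for small $\hat\kappa$.

\emph{Step 3: (B4).} We show that the main term of $\beta$ is $\cS\cR b$. Note that $\cS b=0$ and $|b(s)|\le C2^{\max(s,-q)}$.

Let $t_j\in(t-q,t]$ be the last zero of $z_j$ up to time $t$. Only times $t_j\le s<0$ contribute to the $j$-th part of $(\cR b)(t)$. Those with $s\le-q$ contribute at most $C\kappa2^q$. The others contribute at most
\begin{equation}\label{eq:part}
C\kappa\sum_{s\ge t_j}4^{t-s}2^s\le C\kappa\,4^t2^{-t_j}.
\end{equation}
Moreover, $(\cR b)(t)=0$ for $t\ge q$. Introduce the norm
\[
\|e\|_*=\sup_t|e(t)|/W(t),\qquad W(t)=2^{\min(\max(t,0),q)}.
\]
We have just shown that $\|\cR b\|_*\le CM\kappa2^q$. Since $W$ is nondecreasing, $\|\cR\|_*\le CM\hat\kappa$. The bounds on $D_s$ give $|\cS e|\le C\|e\|_*$. Therefore
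\begin{equation}\label{eq:rest}
|\beta-\cS\cR b|\le CM^2\hat\kappa\cdot\kappa2^q.
\end{equation}

Now let $t\ge0$. For $1\le j<M$, the $j$-th part of $(\cR b)(t)$ vanishes unless $t\le jL$, in which case $t_j=1+jL-q$. By \eqref{eq:part}, it contributes at most $C\kappa2^q(jL+1)2^{-jL}=o(\kappa2^q)$ to $\cS\cR b$. For $j=0$, only $t=0$ contributes, and it gives
\[
\kappa\sum_{s=1-q}^{-1}E_s,\qquad E_s=b(s)\prod_{r=s+1}^02z(r).
\]
Here $|E_s|\le C2^{-s}$ and $|E_{1-q}|\ge2^q/C$. The ratios $E_{s+1}/E_s=m(s+1)/z(s+1)$, starting from $s=1-q$, tend to $\frac12,-\frac12,-\frac12,\dots$. By dominated convergence, the sum equals $(\frac43+o(1))E_{1-q}$. Hence $|\cS\cR b|\ge\kappa2^q/C$. Together with \eqref{eq:rest}, this proves (B4) for small $\hat\kappa$.
\end{proof}

\section{Return map}
\label{sec:return}

We now give the active clusters a small weight. We call affine coordinates $(w,y')$ on $V$ \emph{symmetric} if $w$ is a real multiple of the coordinate \eqref{eq:w} of $(u_i)$, and $y'$ is unchanged by permutations of the $u_i$.

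\begin{proposition}\label{prop:real}
Let $H$ be a program of length $K$, and let $M=2K$. For any prescribed accuracy, there are parameters of \eqref{eq:cluster} with positive weights, an integer $P$, and symmetric coordinates such that, within this accuracy on $\{|w|\le2,\ |y'|\le1\}$:
\begin{enumerate}
\item[(a)] $F^P|_V$ agrees with $(w,y')\mapsto(H(w),0)$ in the $C^6$ norm;
\item[(b)] the split multipliers over $P$ steps agree with $\Psi_i^H(w)$ for the active groups, and with $0$ for the background groups.
\end{enumerate}
One can take $a<2$ and $(a,\varepsilon)$ arbitrarily close to $(2,0)$. If the $A_l$ vary in compact intervals, then $c$ and $P$ can be kept fixed, while the weights and coordinates vary continuously.
\end{proposition}

\begin{proof}
Fix the background of Lemma~\ref{lem:back}. Since $q$ is even, $\Lambda=\prod_{t=1}^q2p(t)>1$. Fix integers $d_k$ and real numbers $\mu_k$ for $k=0,\dots,M-1$. For large $n$ put
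\[
\sigma=\Lambda^{-n},\qquad\omega=\sigma,\qquad T_0=0,\qquad T_{k+1}=T_k+L+(n+d_k)q,\qquad P=T_M.
\]
Then $T_k\equiv kL\pmod q$, and $q$ divides $P$. In Steps 1 and 2, constants are independent of $n$ and uniform for bounded $\mu_k$.

\emph{Step 1: a reference orbit.} We look for weights $\kappa_j$ and a $P$-periodic orbit $(z_j^*,m^*)$ of \eqref{eq:cluster} with $u_0=u_1=u_2=m^*$ and $m^*(T_k)=\sigma\mu_k$.

An approximate solution is at hand. Keep the background and its weights unchanged. On $[T_k,T_{k+1}]$, follow $m(t-T_k)$ until it lands on $p$, and then follow $m(t-T_{k+1})$. All equations hold up to $O(\sigma)$.

The linearized problem has an inverse bounded uniformly in $n$ in the supremum norm. It suffices to check this with $\omega=0$. For a given variation $(\dot\kappa_j)$ of the weights and a given right-hand side, the background equations have a unique periodic solution, with uniform bounds, by (B1). The part of its field due to the weights is $(I-\cR)^{-1}\sum_j\dot\kappa_jz_j^2$. The equations for $m^*$ at times $t\ne T_k$ are then solved backward from the prescribed values at $T_{k+1}$. The bounds are again uniform, because $p$ is repelling. The $M$ equations at the times $T_k$ remain. They form a linear system for $(\dot\kappa_j)$ whose matrix converges to the one in (B3), so it has a bounded inverse.

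The second derivatives of the equations are uniformly bounded. The Newton--Kantorovich theorem gives an exact solution within $O(\sigma)$ of the approximate one, depending continuously on $(\mu_k)$.

For $T_k<t\le T_{k+1}$, put $D(t)=\prod_{T_k<r<t}2m^*(r)$. There are $O(n)$ factors, and each differs from its approximate value by $O(\sigma)$. Hence, for $s\le t$,
\begin{equation}\label{eq:D}
|D(t)/D(s)|\ge C^{-1}(3/2)^{t-s},\qquad\sigma D(T_{k+1})\to\alpha\Lambda^{d_k},
\end{equation}
where $\alpha\ne0$ depends only on the background.

\emph{Step 2: one passage.} At time $T_k$, write $u_i=m^*+\sigma U_i$ and $z_j=z_j^*+\sigma^2Y_j$. Define $(U',Y')$ in the same way at time $T_{k+1}$. We claim that, as $n\to\infty$, the map $(U,Y)\mapsto(U',Y')$ converges to
\begin{equation}\label{eq:pass}
U_i'=\alpha\Lambda^{d_k}\big(2\mu_kU_i+U_i^2+\mathcal L_kY\big),\qquad Y'=\av{U'}\,\mathbf v_{k+1}.
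\end{equation}
The linear functionals $\mathcal L_k$ and vectors $\mathbf v_k$ depend only on the background, and $\mathcal L_k\mathbf v_k=\beta$. We prove uniform convergence on bounded complex sets of $(U,Y)$. Convergence of all derivatives then follows from Cauchy's estimates.

Let $\xi_i=u_i-m^*$. Let $Y^{\rm lin}(s)$ be the solution of the linearization in (B1) that starts from $Y$ at time $T_k$, and let $h^{\rm lin}(s)$ be its field. Both decay exponentially. Suppose inductively that
\begin{equation}\label{eq:boot}
|\xi_i(s)|\le R\sigma^2|D(s)|\qquad\text{for }T_k<s\le t,
\end{equation}
where $R\ge1$. The active clusters then add to the field the input
\[
\sigma\av{2m^*\xi+\xi^2}=O(R\sigma^3|D(s)|).
\]
At time $T_k$ this input is $O(\sigma^3)$. By (B1), the deviation of the background is $\sigma^2Y^{\rm lin}(s)+O(R\sigma^3|D(s)|)$. So the field deviates by $\sigma^2h^{\rm lin}(s)+O(R\sigma^3|D(s)|)$. Summing the equation for $\xi_i$ and using \eqref{eq:D}, we obtain
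\begin{equation}\label{eq:sum}
\frac{\xi_i(t+1)}{\sigma^2D(t+1)}=2\mu_kU_i+U_i^2+\sum_{s=T_k}^t\frac{h^{\rm lin}(s)}{D(s+1)}+O(R^2n\sigma).
\end{equation}
The main terms are bounded independently of $R$. Taking $R$ large and then $n$ large closes the induction. The first formula in \eqref{eq:pass} follows, with $\mathcal L_kY=\cS\,h^{\rm lin}(T_k+\cdot)$.

By \eqref{eq:sum}, for fixed $s<0$ the input at time $T_{k+1}+s$, divided by $\sigma^2$, tends to $\av{U'}b(s)$. By \eqref{eq:D} and \eqref{eq:boot}, it is bounded by $C(3/2)^s$. This gives the second formula in \eqref{eq:pass}, where $\mathbf v_{k+1}$ is the state reached by the linearized background under the input $b$. The total field produced by this input is $(I-\cR)^{-1}b$. Since $b(s)=0$ for $s\ge0$, we get $\mathcal L_{k+1}\mathbf v_{k+1}=\beta$. This proves the claim.

By \eqref{eq:boot}, the split multiplier of $G_i$ over the passage tends to $2\alpha\Lambda^{d_k}(\mu_k+U_i)$. That of a background group tends to $0$, because it has a factor $O(\sigma)$ every $q$ steps.

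\emph{Step 3: two passages.} For $l=0,\dots,K-1$, choose
\[
d_{2l}=-d,\qquad\mu_{2l}=\nu_l/2,\qquad d_{2l+1}=d,\qquad\mu_{2l+1}=-\beta/2.
\]
Put $Z_i=\nu_lU_i+U_i^2+\mathcal L_{2l}Y$. Two applications of \eqref{eq:pass} give
\[
U_i''=-\alpha^2\beta\,\big(Z_i-\av Z\big)+\alpha^3\Lambda^{-d}Z_i^2,\qquad Y''=\av{U''}\,\mathbf v_{2l+2}.
\]
Thus the memory of the background subtracts the mean of the three clusters. Let $A=-\alpha^2\beta$, which is not zero by (B4). As $d\to\infty$, we get $\av{U''}\to0$, $Y''\to0$, and
\[
w''\to A\big((\nu_l+2\av U)w+\bar w^2\big).
\]
The split multiplier of $G_i$ over the two passages tends to $A(\nu_l+2U_i)$.

\emph{Step 4: the coefficients.} The cyclic system $s_{l+1}=As_l^2/B_l$, $s_K=s_0$, has a nonzero real solution, because it reduces to taking a root of odd order $2^K-1$. Substitute $w=s_lw_l$ at time $T_{2l}$, and choose $\nu_l=s_lA_l/B_l$. If $\av U=0$, the limit in Step 3 becomes $w_{l+1}=A_lw_l+B_l\bar w_l^2$. The split multiplier becomes
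\[
(s_{l+1}/s_l)\big(A_l+4B_l\re(w_l\zeta^{-i})\big),
\]
and the factors $s_{l+1}/s_l$ cancel around the cycle.

Finally, let $y'$ be a large multiple of $(\av U,Y)$ at time $0$. Then the limit map and its split multipliers depend on $y'$ as weakly as we wish. Choose this multiple first, then $d$, and then $n$.
\end{proof}

\section{Attractor ruins}
\label{sec:ruins}

Given symmetric coordinates, put $\theta=\arg w$ and $y=(10(|w|-1),y')$. We call the parameters \emph{admissible} if, for some $P$ and some symmetric coordinates, the map $\cF=F^P|_V$ satisfies the following on $S^1\times\{|y|\le1\}$.
\begin{enumerate}
\item[(H1)] The $C^6$ distance between $\cF$ and $(\theta,y)\mapsto(g_{1/2}(\theta),0)$ is less than $\varsigma_0$.
\item[(H2)] $|\Psi_0\Psi_1\Psi_2|<1/2$, and $|\Psi_G|<1/2$ for every background group $G$.
\end{enumerate}
Here $\varsigma_0$ is a small absolute constant. We measure derivatives in operator norms, so the smallness required below does not depend on the dimension of $y$. Both conditions are open. In Sections~\ref{sec:ruins}--\ref{sec:basin}, we prove (i)--(iv) for all admissible parameters.

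By symmetry, the set $\{\theta=0\}$, on which $u_1=u_2$, is invariant. By (H1), $\cF$ contracts it. So it contains a unique fixed point, which depends analytically on the parameters. Let $\cA_0$ be its $F$-orbit, and define $\cA_1,\cA_2$ by permuting the groups.

Denote by $-(1+\delta)$ the eigenvalue of $D\cF$ at this point in the direction $u_1-u_2$. It is the $\theta$-derivative of the angular component of $\cF$, so $|\delta|<\varsigma_0$. The difference $u_1-u_2$ is multiplied by $u_1+u_2$ in each step. Hence $\Psi_1=\Psi_2=-(1+\delta)$ on $\cA_0$, and (H2) gives $|\Psi_0|<1$. All other multipliers lie inside the unit circle by (H1) and (H2). This proves (i).

\begin{lemma}\label{lem:fol}
There are a function $\phi(\theta,y)$ and a circle map $g$, both equivariant under permutations of the active groups, such that $\phi\circ\cF=g\circ\phi$. They are $C^4$-close to $\theta$ and $g_{1/2}$, respectively, if $\varsigma_0$ is small.
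\end{lemma}

\begin{proof}
We use the graph transform \cite{HPS}, which does not need $\cF$ to be invertible. Write $\cF=(\Theta,Q)$. The pullback of a field of hyperplanes $d\theta=s\,dy$ has the slope
\[
\Gamma s=\frac{(s\circ\cF)\,Q_y-\Theta_y}{\Theta_\theta-(s\circ\cF)\,Q_\theta}.
\]
We have $|\Theta_\theta|\ge1/2$, while $Q_y$, $Q_\theta$ and $\Theta_y$ are $O(\varsigma_0)$ in $C^5$. So $\Gamma$ preserves a $C^5$ ball of radius $O(\varsigma_0)$ and contracts it in the $C^0$ norm. Thus $\Gamma^n0$ converges in $C^4$ to an invariant field.

Each $\Gamma^n0$ is symmetric and is tangent to the level sets of $\theta\circ\cF^n$. Symmetry and the Frobenius condition pass to the limit. The leaves of the limit field are graphs over $\{|y|\le1\}$, and $\cF$ maps leaves into leaves. Let $\phi$ be the angle at which a leaf meets $\{y=0\}$, and let $g(\theta)=\phi(\cF(\theta,0))$.
\end{proof}

We extend $\phi$ to a neighbourhood in $\R^N$ by evaluating it at the group means. The map $g$ is odd, and its lift satisfies $g(\theta+2\pi/3)=g(\theta)-4\pi/3$. Hence $g(\pi/3)=-2\pi/3$. Also, $g'(0)=-(1+\delta)$. The even function $|g'|$ is $C^3$-close to $|g_{1/2}'|$, whose minimum at $0$ is nondegenerate. Consequently, for $|\theta|\le\pi/3$,
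\begin{equation}\label{eq:local}
|g'(\theta)|-(1+\delta)\asymp\theta^2,\qquad
-g(\theta)=(1+\delta)\,\theta\,\big(1+k_0\theta^2+O(|\theta|^3)\big),
\end{equation}
with $k_0\asymp1$. In particular, $g$ is uniformly expanding if $\delta>0$.

\section{Chaotic itinerancy}
\label{sec:ci}

Let $\delta>0$. In this section, we prove the statistical claims for Lebesgue almost every orbit of $g$. All constants are absolute.

\subsection{Neighbourhoods of the ruins}

Define $r_0=\pi/3$, and define $r_{n+1}\in(0,r_n)$ by $g(r_{n+1})=-r_n$. By \eqref{eq:local}, the difference
\[
r_{n+1}^{-2}-(1+\delta)^2r_n^{-2}
\]
lies between two positive constants and equals $2k_0+O(r_{n+1})$. Solving this linear recurrence gives \eqref{eq:radii}. It also gives
\begin{equation}\label{eq:asym}
r_n^{-2}=(1+o(1))\,k_0\,(e^{2\delta n}-1)/\delta
\end{equation}
as $\delta\to0$, uniformly for $\delta n$ in compact subsets of $(0,\infty)$.

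\subsection{Jumps between the ruins}

The multiples of $\pi/3$ divide the circle into six \emph{chambers}. Denote by $(j,\pm)$ the two chambers adjacent to $2\pi j/3$. A point has \emph{depth} $d$ if its distance from the nearest fixed point lies in $(r_{d+1},r_d)$. If $d>0$, then $g$ lowers the depth by one and moves the point to the other side of the same fixed point. The points of depth $0$ in $(j,\pm)$ are mapped onto the chamber $(j\mp1,\pm)$.

Let $T=g^{d+1}$ on the points of depth $d$. Each branch of $T$ is onto a chamber. From $(j,\pm)$, the branches of depths $0$ and $1$ lead to $(j-1,+)$ and $(j+1,-)$, in some order. So every chamber leads to every chamber in three jumps, through branches whose lengths are bounded below.

By \eqref{eq:local}, $|T'|\ge1+1/C$. The intermediate images of a branch have distinct depths, so their total length is at most $\pi/3$. Summing the variation of $\log|g'|$ over them shows that the distortion is bounded. Using this bound in the same sum gives, on each branch,
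\[
\big|\log|T'(\theta)|-\log|T'(\tilde\theta)|\big|\le C|T\theta-T\tilde\theta|.
\]

Call a density \emph{regular} if on each chamber it either vanishes or has a $C_0$-Lipschitz logarithm. Sums of regular densities are regular, and regular probability densities are uniformly bounded. For large $C_0$, the push-forward of a regular density through any branch is regular, with a constant smaller than $C_0$ by a fixed factor.

We now apply the usual coupling argument (see, e.g., \cite{KKM}). After three jumps, every regular probability density is bounded below by an absolute constant. A fixed positive constant can then be subtracted from it without destroying regularity. Repeating this shows that the images of any two regular probability densities approach each other in $L^1$ at a rate $Ce^{-k/C}$ after $k$ jumps. So $T$ has a unique invariant probability $\nu$ with regular density. It is mixing and equivalent to Lebesgue measure, and it is symmetric by uniqueness.

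\subsection{Order and duration of the visits}

Visits correspond to the returns of the $T$-orbit to $E=\{d\ge\ell\}$, and $\tau=d-\ell+1$. The first return map to $E$ is ergodic for $\nu(\,\cdot\mid E)$. By Birkhoff's theorem, the frequencies of all words exist almost everywhere and are given by this measure. In particular, each label has frequency $1/3$.

A finite history is a union of finite sequences of branches of $T$. Hence the conditional density just after the last jump of the history is regular. Starting from it, the probability of entering $E$ within $k$ jumps is at most $Ckr_\ell$. The label of the first visit from jump $k$ onward has a law within $Ce^{-k/C}$ of its law under $\nu$, which is uniform. Taking $k\asymp\log(2/r_\ell)$ proves \eqref{eq:label}.

The density after $k$ jumps of those points that have not yet entered $E$ is also regular. On each side of a fixed point, it therefore varies by a factor at most $e^{C_0r_\ell}$ within distance $r_\ell$. A visit has $\tau>n$ exactly when it starts within distance $r_{\ell+n}$. Summing over $k$ and over the two sides proves \eqref{eq:time}.

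The first limit in (iv) follows from \eqref{eq:time} and \eqref{eq:asym}. By Birkhoff's theorem, the fraction of time taken by visits is
\[
\sum_{n\ge\ell}\nu(d\ge n)\Big/\sum_{n\ge0}\nu(d\ge n).
\]
By regularity and symmetry, $\nu(d\ge n)$ equals $r_ne^{O(r_n)}$ times a factor independent of $n$. Apply \eqref{eq:asym}, with domination provided by \eqref{eq:radii}. The fraction converges to $I(s)/I(0)$, where
\[
I(s)=\int_s^\infty\frac{dx}{\sqrt{e^{2x}-1}}=\arcsin e^{-s}.
\]
This is the second limit in (iv).

\section{Basin of attraction}
\label{sec:basin}

The subspace $V$ has measure zero, so we must still show that many trajectories in $\R^N$ follow typical orbits of $g$. Since our map has critical points, we argue directly. In this section $\delta>0$ and $N$ are fixed, and constants may depend on them.

From now on, $\theta$ denotes the coordinate $\phi$. Let $x=(\theta,y)$ describe the group means, and let $v=(v^G)$ be the deviations from them. In one step, $v$ affects the means only through the variances of the groups. Also, each subspace $\{v^G=0\}$ is invariant. Hence $F^P$ has the form
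\begin{equation}\label{eq:full}
\theta\mapsto g(\theta)+O(|v|^2),\qquad y\mapsto Q(\theta,y)+O(|v|^2),\qquad v^G\mapsto M_G(x,v)v^G.
\end{equation}
The two remainders have first derivatives $O(|v|)$. Moreover, $|Q|\le\frac12$, $|Q_y|\le\frac12$, and $M_G$ is a $C^1$ matrix function with $M_G(x,0)=\Psi_G(x)I$.

\begin{lemma}\label{lem:basin}
Let $Z\subset S^1$ have full measure. There is a set $\mathcal B\subset\R^N$ of positive measure such that, for every trajectory starting in $\mathcal B$, there is $\theta^*\in Z$ for which $|\theta_n-g^n\theta^*|$ and $|v_n|$ decay exponentially. Here $n$ counts iterates of $F^P$.
\end{lemma}

\begin{proof}
\emph{Step 1: the groups stay together on average.} Let $x_n^*=(\theta_n^*,y_n^*)$ be the orbit of $(\theta^*,0)$ in $V$. A $C^2$ expanding circle map has a unique absolutely continuous invariant probability $\mu$, which is ergodic and has positive density \cite{KS}. By uniqueness, it is symmetric.

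Let $f$ be continuous. Since $y$ is contracted, $f(x_{n+k}^*)-f(\cF^k(\theta_n^*,0))\to0$ as $k\to\infty$, uniformly in $n$. So for almost every $\theta^*$, the time average of $f$ equals $\lim_k\int f(\cF^k(\theta,0))\,d\mu$. This value is unchanged by permutations of the active groups.

Put $\psi_G=|\Psi_G|+\varsigma$, with $\varsigma>0$ so small that (H2) also holds for the $\psi_G$. The three active functions $\log\psi_G$ have equal averages, and their sum is negative. Thus all the $\log\psi_G$ have negative averages. Hence there are $\chi\in(0,\log2)$ and a compact set $Z_0\subset Z$ of positive measure such that
\[
\Pi_G(n):=\prod_{k<n}\psi_G(x_k^*)\le Ce^{-\chi n}\qquad\text{for all }\theta^*\in Z_0,\ n\ge0,\ G.
\]
Note that $\|M_G(x,v)\|\le\psi_G(x^*)$ whenever $(x,v)$ is close enough to $(x^*,0)$. Take a small $\rho_0$, and then a much smaller $\rho$. We may assume that $Z_0$ has diameter less than $\rho_0$.

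\emph{Step 2: shadowing.} Fix $|y_0|,|v_0|\le\rho$ and $\theta^*\in Z_0$. We find $\theta_0$ such that
\begin{equation}\label{eq:shadow}
|\theta_n-\theta_n^*|\le\rho e^{-\chi n}\qquad\text{for all }n.
\end{equation}
As long as \eqref{eq:shadow} holds, induction in \eqref{eq:full} gives $|v_n^G|\le\rho\Pi_G(n)$ and $|y_n-y_n^*|\le C\rho e^{-\chi n}$. Therefore
\[
\theta_{n+1}=g(\theta_n)+O(\rho^2e^{-2\chi n}).
\]
Suppose that on a closed interval of values $\theta_0$, the bound \eqref{eq:shadow} holds up to time $n$, and $\theta_n-\theta_n^*$ attains both values $\pm\rho e^{-\chi n}$. Since $|g'|>1$ and $\rho$ is small, some closed subinterval has the same property for $n+1$. Any point common to these intervals satisfies \eqref{eq:shadow}.

\emph{Step 3: measure.} With the same $(y_0,v_0)$, let $\theta_0,\tilde\theta_0$ correspond to distinct points $\theta^*,\tilde\theta^*\in Z_0$. We claim that
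\begin{equation}\label{eq:lip}
|\theta^*-\tilde\theta^*|\le C|\theta_0-\tilde\theta_0|.
\end{equation}
Let $n$ be the largest time up to which the two $g$-orbits stay within $\rho_0$ of each other. By expansion and bounded distortion,
\[
\sum_{k\le n}|\theta_k^*-\tilde\theta_k^*|\le C,\qquad|(g^n)'(\theta^*)|\,|\theta^*-\tilde\theta^*|\le C.
\]
Since $|g'|\le6$, we also have $|\theta_n-\tilde\theta_n|\ge\rho_0/6-2\rho\ge\rho_0/12$.

Let $d_k^\theta,d_k^y,d_k^G$ be the distances between the components of the two actual trajectories at time $k$. Let $E_k$ be the maximum of their sum up to time $k$, and let $\Delta_k=\max_{i\le k}d_i^\theta$. For $k<n$, both trajectories are $O(\rho_0)$-close to $(x_k^*,0)$. So \eqref{eq:full} gives
\begin{align*}
d_{k+1}^G&\le\psi_G(x_k^*)\,d_k^G+C\rho\,\Pi_G(k)E_k,\\
d_{k+1}^y&\le\tfrac12d_k^y+Cd_k^\theta+C\rho E_k,\\
d_{k+1}^\theta&\le\big(|g'(\theta_k^*)|+C|\theta_k^*-\tilde\theta_k^*|\big)d_k^\theta+C\rho e^{-\chi k}E_k.
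\end{align*}
We have $d_0^G=d_0^y=0$ and $\psi_G\ge\varsigma$. The first line yields $d_k^G\le C\rho k\Pi_G(k)E_k\le C\rho E_k$. The second then yields $E_k\le C\Delta_k$ for small $\rho$. The third becomes
\[
\Delta_{k+1}\le|g'(\theta_k^*)|\big(1+C|\theta_k^*-\tilde\theta_k^*|+Ce^{-\chi k}\big)\Delta_k.
\]
Thus $\rho_0/12\le\Delta_n\le C|(g^n)'(\theta^*)|\,|\theta_0-\tilde\theta_0|$, which proves \eqref{eq:lip}.

Let $\mathcal B$ be the set of $(\theta_0,y_0,v_0)$ with $|y_0|,|v_0|\le\rho$ that satisfy \eqref{eq:shadow} for some $\theta^*\in Z_0$. This set is compact. By \eqref{eq:lip}, each of its slices with fixed $(y_0,v_0)$ has a Lipschitz map onto $Z_0$, and so has positive length. Fubini's theorem completes the proof.
\end{proof}

Let $Z$ consist of the points that are typical, for every $\ell$, for the statements of Section~\ref{sec:ci}. We also require, for every $\ell$, that $g^n\theta^*$ stays at distance at least $n^{-2}$ from the points $2\pi j/3\pm r_\ell$ for all large $n$. This set has full measure by the Borel--Cantelli lemma.

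A trajectory starting in $\mathcal B$ then has the same visits as the orbit of $\theta^*$, apart from finitely many. This proves (iii) and (iv). The distance bound in (ii) follows from \eqref{eq:full}, because $|Q_y|\le1/2$, $Q_\theta$ is bounded, and $v_n\to0$. The rest of (ii) has already been shown.

\section{Parameters with chaotic itinerancy in the GCM model}
\label{sec:param}

It remains to find, for integer group sizes, a segment of admissible parameters on which $\delta$ takes both signs. A thin neighbourhood of this segment then serves as $\Omega$.

\subsection{The case $a_0=2$}

Take a short interval $[\lambda_-,\lambda_+]$ around $1/2$. Apply Lemma~\ref{lem:planar} and Proposition~\ref{prop:real} with accuracy much finer than its length. We get a continuous path of admissible parameters of \eqref{eq:cluster}, indexed by $\lambda$. By \eqref{eq:gprime}, $\delta$ has opposite signs at its ends. Along this path the weights vary, so we need to obtain a change of sign by varying $c$ alone.

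First, for fixed weights, $\delta$ cannot vanish on an interval of values $c$. Consider the set of complex $c$ for which \eqref{eq:cluster} has a complex $P$-periodic orbit with $\Psi_1=-1$. It is the projection of an algebraic set, so it is finite or cofinite by Chevalley's theorem. Let $R$ be the largest modulus of a coordinate on such an orbit. Then
\[
(1-\eta)R^2-R\le|c|\le(1+\eta)R^2+R.
\]
Every coordinate $X$ on the orbit therefore satisfies
\[
|X|^2\ge|c|-\eta R^2-R\ge(1-2\eta)R^2-2R.
\]
Since $\eta<1/2$, this gives $|\Psi_1|>1$ for large $|c|$. Hence the set is finite.

Now take a thin connected open neighbourhood of the graph of our path in the space of $(\lambda,c,\kappa_0,\dots,\kappa_{M-1},\omega)$. Suppose that $\delta$ takes both signs on no segment parallel to the $c$-axis in it. Then each maximal such segment has a well-defined sign. By continuity of $\delta$, this sign is locally constant, and hence constant. This contradicts the signs at the ends of the path.

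So there are fixed weights and a compact admissible interval of values $c$ on which $\delta$ takes both signs. These properties survive small changes of the weights. Keep $\eta=\sum_j\kappa_j+\omega$ fixed. For every sufficiently large $N$, the weights can be approximated closely enough by the numbers $\eta|G|/N$, with three active groups of equal size. This defines $N_0$.

A smaller neighbourhood of $(2,0)$ might seem to require a larger $N_0$. The next argument applies to $a_0=2$ as well, and shows that it does not.

\subsection{All Misiurewicz parameters}

Fix $N\ge N_0$ and the segment of parameters $(\tilde a,\tilde\varepsilon)$ just found. We show that small copies of this system occur arbitrarily close to $(a_0,0)$.

We use two standard facts about $f(X)=X^2-a_0$. First, the critical orbit lands on a repelling cycle, and $0$ has a backward orbit converging to this cycle. Indeed, the last renormalization of $f$ is conjugate to a tent map that is locally eventually onto on its core \cite{dMvS}. Second, the landing is transverse in the parameter \cite{DH}, that is,
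\[
\Sigma=\sum_{t\ge0}\frac1{(f^t)'(f(0))}\ne0.
\]

Repeat Step 1 of Proposition~\ref{prop:real} with one passage and with $a$ as the only unknown parameter. The condition $\Sigma\ne0$ replaces (B3). We obtain arbitrarily large $k$ and parameters $a_k\to a_0$ with an orbit $m(0)=m(k)=0$ that follows this loop. The products $D(t)=\prod_{0<r<t}2m(r)$ satisfy $|D(t)/D(s)|\ge C^{-1}e^{(t-s)/C}$ for $1\le s\le t\le k$, and $\sum_{t=1}^k1/D(t)\to\Sigma$.

In the variable $X=-ax$, the GCM reads $X\mapsto\mathcal C_\varepsilon(X^2)-a$. Here the square is taken coordinatewise, and $\mathcal C_\varepsilon$ preserves the mean and multiplies the deviations from it by $1-\varepsilon$. With $D=D(k)$, put
\[
a=a_k+\frac{\tilde a}{\Sigma D^2},\qquad(1-\varepsilon)^k=1-\tilde\varepsilon,\qquad X_0=U/D.
\]
Then $\mathcal C_\varepsilon^k=\mathcal C_{\tilde\varepsilon}$, and $\xi(t)=X_t-m(t)$ satisfies
\[
\xi(t+1)=\mathcal C_\varepsilon\big(2m(t)\xi(t)+\xi(t)^2\big)-(a-a_k).
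\]
Induction as in \eqref{eq:boot}--\eqref{eq:sum} gives $|\xi(t)|\le C|D(t)|/D^2$ for $1\le t\le k$, and
\[
D\,\xi(k)=\mathcal C_{\tilde\varepsilon}(U^2)-\frac{\tilde a}\Sigma\sum_{t=1}^k\frac1{D(t)}+O(1/|D|)
\longrightarrow\mathcal C_{\tilde\varepsilon}(U^2)-\tilde a.
\]
The convergence is uniform on bounded complex sets, so it includes all derivatives.

Thus a rescaled $k$-th iterate of the GCM at $(a,\varepsilon)$ converges to the GCM at $(\tilde a,\tilde\varepsilon)$, with the same $N$. The split multipliers and $\delta$ are determined by derivatives of the return map, so they converge too. For large $k$, conditions (H1) and (H2), with $kP$ in place of $P$, and the change of sign of $\delta$ carry over. Finally, $(a,\varepsilon)\to(a_0,0)$. If $a_0=2$, then $a<2$ still holds. Indeed, admissibility implies that $\tilde a$ is bounded, while $2-a_k\asymp1/|D|$ because the critical orbit leaves the fixed point and returns to $0$ with total expansion $|D|$. The proof of Theorem~\ref{thm:main} is complete.\qed

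\section{Final remarks}

We proved that the globally coupled logistic maps have attractor ruins in the literal sense: periodic attractors that have lost stability, but continue to capture and release trajectories forever. Part (iii) of Theorem~\ref{thm:main} gives exact stationarity and explicit bounds on the dependence between visits, which are the properties assessed by statistical tests in \cite{MP}. Part (iv) shows that the share of time assigned to transitions can take any value in $(0,1)$, depending on the resolution at which the ruins are identified. A threshold on this share is therefore meaningful only together with a length scale.

The result has limits. We have not estimated $N_0$, and the construction presumably makes it very large and $\Omega$ very small. The three ruins are close to one another, although their separation stays bounded below as $\delta\to0$. The chaotic motion has a single expanding direction, and we do not claim that its basin is open.

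In particular, the theorem does not certify the example $N=3$, $a=2$, $\varepsilon=0.2574$ of \cite{MP}. That example also has three ruins, stable periodic orbits at nearby parameters, and mean residence times far above the medians. Whether the same mechanism operates there remains open.

\end{document}
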